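\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bS}{\mathbb S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\hh}{\tilde h}

\begin{document}

\title{Existence and choking of stationary viscous gas flows\\ in domains with conical outlets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the stationary isentropic Navier--Stokes system has a weak solution in a three-dimensional domain with conical outlets, for arbitrary pressure drops between the outlets and every adiabatic exponent $\gamma>1$. Large data existence was known for $\gamma>3$. The proof rests on a new estimate of the mass flux: it never exceeds a fixed multiple of the sonic flux of the densest reservoir, however small the viscosity and the other pressures are. Finally, this choking bound is shown to hold for every solution with bounded density that satisfies the energy inequality.
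\end{abstract}

\noindent\textbf{Key words.} compressible fluids, stationary Navier--Stokes equations, outlets to infinity, pressure drop, Bernoulli function, choked flow

\noindent\textbf{AMS Subject Classification.} 35Q30, 76N10, 35B45

\section{Introduction}

The flow of a gas between reservoirs held at different pressures is one of the oldest problems of gas dynamics. The inviscid one-dimensional theory, which goes back to Saint-Venant and Wantzel, predicts that such a flow \emph{chokes}: the discharge is limited by the density times the speed of sound in the upstream reservoir, times the area of the throat. For a viscous gas in three dimensions, we know of no bound of this kind. Even the existence of a stationary flow under a large pressure drop has been open for all physical values of the adiabatic exponent.

Let $\Omega\subset\R^3$ be a smooth domain with $N\ge2$ conical outlets
\[
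\Omega_i=\{x_i+\tau\omega:\ \tau>1,\ \omega\in\Sigma_i\}\subset\Omega ,
\]
where the $\Sigma_i$ are smooth connected open subsets of the unit sphere. This means that the $\Omega_i$ have disjoint closures, that their lateral surfaces lie in $\partial\Omega$, and that $\Omega\setminus\bigcup_i\Omega_i$ is bounded. Examples are an aperture in a thick plane wall and a de Laval nozzle with conical ends. The bounded part may contain obstacles. The density $\vr\ge0$ and the velocity $u$ satisfy
\begin{subequations}\label{NS}
\begin{align}
&\Div(\vr u)=0\quad\text{in }\Omega,\\
&\Div(\vr u\otimes u)+\nabla\vr^\gamma=\Div\bS(\nabla u)\quad\text{in }\Omega,
\end{align}
\end{subequations}
where $\gamma>1$ and $\bS(\nabla u)=\mu(\nabla u+\nabla u^{\mathsf T})+\lambda\Div u\,\mathbb I$, with $\mu>0$ and $3\lambda+2\mu\ge0$. The motion is driven only by the conditions
\begin{equation}\label{BC}
u=0\ \text{ on }\partial\Omega,\qquad u\to0\ \text{ and }\ \vr\to\vr_i\ \text{ as }|x|\to\infty\text{ in }\Omega_i ,
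\end{equation}
where $\vr_1\ge\dots\ge\vr_N>0$ are given.

The incompressible version of this problem was studied by Heywood \cite{He} and by Ladyzhenskaya and Solonnikov \cite{LS}. For compressible fluids, the theory of weak solutions is due to Lions \cite{Li}; see also \cite{NS}. Novo and Novotn\'y \cite{NN} solved \eqref{NS}, \eqref{BC} for $\gamma>3$. Novo, Novotn\'y and Pokorn\'y \cite{NNP} treated outlets that merely contain a cone, again for $\gamma>3$, and proved a non-existence result for outlets that open too slowly. In \emph{bounded} domains, the restriction on $\gamma$ was removed by means of weighted pressure estimates, see \cite{BN,FSW,JZ} and, for no-slip walls and all $\gamma>1$, Plotnikov and Weigant \cite{PW}. These works use the prescribed total mass, which has no counterpart here.

A scaling count shows where the exponent $3$ comes from. The dissipation $\cD$ is bounded by a multiple of the mass flux. The velocity in the throat is of order at most $\cD^{1/2}$, and the standard pressure estimates allow a density of order $\cD^{1/(\gamma-1)}$. The resulting inequality
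\[
\cD\lesssim 1+\cD^{\frac12+\frac1{\gamma-1}}
\]
is useful only if $\gamma>3$. For a pressure law of hard sphere type the density is bounded from the outset, and this yields stationary flows driven by large boundary data \cite{CFJP,FN}. For a power law no such bound is available.

We show that the density is nevertheless essentially bounded on the part of the gas that carries the flux. The gas leaves a reservoir with a bounded value of the Bernoulli function $\frac12|u|^2+h(\vr)$, where $h$ is the enthalpy, and only viscous forces can raise this value. We prove that the flux which reaches a large level $t$ is at most $C\cD/t$. Below that level, velocity and density are under control. Level sets of the Bernoulli function are a familiar tool for incompressible flows \cite{KPR}. The difficulty in the compressible case is that $h(\vr)$ has no weak derivative. We replace it by a Sobolev function $\hh$ whose pressure differs from the true pressure by no more than the viscous stress, in the $L^2$ sense. The construction of $\hh$ (Proposition \ref{key}) is the main new step.

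Section \ref{S2} contains the existence theorem and its proof: we introduce approximate problems in truncated domains, derive local pressure estimates, construct $\hh$, bound the flux, and pass to the limit. In Section \ref{S3} the flux bound is extended to all solutions with bounded density. The appendices collect auxiliary results and solve the approximate problems.

\section{Existence of weak solutions}\label{S2}

We write $\gamma'=\gamma/(\gamma-1)$, and likewise for other conjugate exponents. We set $\nu=\lambda+2\mu$ and use the convention $(\Div(m\otimes v))_k=\partial_j(m_jv_k)$. The enthalpy is $h(\vr)=\gamma'\vr^{\gamma-1}$, and $c_1=(\gamma\vr_1^{\gamma-1})^{1/2}$ is the speed of sound in the first reservoir.

Fix a smooth function $\chi_0$ with $0\le\chi_0\le1$, $\chi_0=0$ on $[0,2]$ and $\chi_0=1$ on $[3,\infty)$. Let $\zeta_i=\chi_0(|x-x_i|)$ in $\Omega_i$ and $\zeta_i=0$ elsewhere in $\Omega$. The mass flux supplied by the $i$-th reservoir is
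\[
\Phi_i=-\int_\Omega\vr u\cdot\nabla\zeta_i .
\]
Densities and velocities are always extended by zero outside their domain.

A pair $(\vr,u)$ is a \emph{weak solution} of \eqref{NS}, \eqref{BC} if:
\begin{itemize}
\item $u$ belongs to the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla u\|_{L^2}$, so that $u\in L^6$;
\item $\vr\ge0$ and $\vr^\gamma+\vr|u|^2\in L^1_{\rm loc}(\R^3)$;
\item the continuity equation holds in the sense of distributions in $\R^3$, and the momentum equation in the sense of distributions in $\Omega$;
\item the set $\{x\in\Omega_i:|\vr-\vr_i|>\delta\}$ has finite measure for every $\delta>0$ and every $i$.
\end{itemize}
Then $\sum_i\Phi_i=0$. The solution is \emph{renormalized} if
\begin{equation}\label{ren}
\Div(b(\vr)u)+(\vr b'(\vr)-b(\vr))\Div u=0\quad\text{in }\R^3
\end{equation}
for all $b\in C^1[0,\infty)$ such that $b'$ has compact support. The \emph{energy inequality} reads
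\begin{equation}\label{EI}
\int_\Omega\bS(\nabla u):\nabla u\le\sum_i\bigl(h(\vr_i)-h(\vr_N)\bigr)\Phi_i .
\end{equation}

\begin{theorem}\label{T1}
Let $\gamma>1$ and $\vr_1\ge\dots\ge\vr_N>0$. Problem \eqref{NS}, \eqref{BC} has a renormalized weak solution that satisfies \eqref{EI} and
\begin{equation}\label{choke}
|\Phi_i|\le C\vr_1c_1,\qquad
\int_\Omega\bS(\nabla u):\nabla u\le C\bigl(h(\vr_1)-h(\vr_N)\bigr)\vr_1c_1 ,
\end{equation}
where $C$ depends only on $\Omega$, $\gamma$ and $\lambda/\mu$. Moreover, for some $s=s(\gamma)>1$,
\begin{equation}\label{far}
\sup_{x}\int_{B(x,1)}(\vr^\gamma+\vr|u|^2)^s<\infty,\qquad
\int_{\Omega_i}\min\{1,|\vr-\vr_i|\}^6<\infty .
\end{equation}
\end{theorem}

By \eqref{far}, $\int_{\Omega_i\cap B(x,1)}|\vr-\vr_i|^\gamma\to0$ as $|x|\to\infty$. If the $\vr_i$ are not all equal, then $u\ne0$. In particular, for $N=2$ and $\vr_1>\vr_2$, inequality \eqref{EI} gives $\Phi_1>0$.

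Up to the end of Section \ref{Sflux}, constants denoted by $c$, $C$, $C_j$ depend only on $\Omega$, $\gamma$ and $\lambda/\mu$.

\subsection{Approximate problems}\label{Sapp}

Choose a domain $K_i$, smooth away from the origin, that lies between $\{\tau\omega:0<\tau<1,\ \omega\in\Sigma_i\}$ and twice this set. For large $L$ put
\[
D_i=\Omega_i\cap(x_i+LK_i),\qquad
\Omega^L=\Bigl(\Omega\setminus\bigcup_i\Omega_i\Bigr)\cup\bigcup_iD_i .
\]
Then $\Omega^L$ is a smooth domain of diameter at most $CL$, and $|D_i|\ge cL^3$. Write $D=D_i$ and $d(x)=\operatorname{dist}(x,\partial D)$. The following properties hold uniformly in $L$.
\begin{itemize}
\item[(G1)] Any $x,y\in D$ are joined by a curve of length at most $C|x-y|$, along which $d(z)$ is at least $c$ times the arc length from $z$ to the nearer endpoint.
\item[(G2)] $\int_{D\cap B(z,R)}d^{-1/2}\le CR^{5/2}$ for every ball $B(z,R)$.
\item[(G3)] $\|f-\bar f\|_{L^6(D)}\le C\|\nabla f\|_{L^2(D)}$, where $\bar f$ is the mean of $f$ over $D$.
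\end{itemize}
Indeed, near each of its points $x$, the domain $D$ is uniformly Lipschitz at the scale $|x-x_i|$. This gives (G2), and also (G1) when $|x-y|\le c|x-x_i|$. Otherwise, we join $x$ and $y$ to a fixed interior ray of the cone, each within its own dyadic shell, and follow the ray. By (G1), $D$ is a John domain, and (G3) is the Sobolev--Poincar\'e inequality of \cite{Bo}.

In Sections \ref{Sapp}--\ref{Sunif}, the letters $p$ and $h$ denote the approximate pressure and enthalpy
\[
p(\vr)=\vr^\gamma+L^{-1}\vr^\beta,\qquad
h(\vr)=\gamma'\vr^{\gamma-1}+L^{-1}\beta'\vr^{\beta-1},\qquad\beta=\gamma+3 .
\]
We also set
\[
P(\vr)=\vr h(\vr)-p(\vr),\qquad \cR=p^{-1},\qquad\Pi=p\circ h^{-1}.
\]
The function $\cR$ is concave and vanishes at $0$, hence it is subadditive. The function $\Pi$ is convex, $\Pi'(h(\vr))=\vr$, and $\Pi(k)\le k\Pi'(k)\le\gamma'\Pi(k)$. For $k,\vr\ge0$, $X>0$ and $\Lambda\ge1$, we have
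\begin{subequations}
\begin{align}
&\Lambda k\,\cR(X)\le\tfrac12X+C\Lambda^{\gamma'}\Pi(k),\qquad \Pi(k)\le k\,\cR(\Pi(k)),\label{Pa}\\
&\vr\,|h(\vr)-k|\le\gamma'|p(\vr)-\Pi(k)|,\label{Pb}\\
&\vr\le\cR(X)\bigl(\Lambda+\Lambda^{1-\gamma}p(\vr)/X\bigr),\qquad
\vr^\gamma\le\cR(X)^\gamma\bigl(1+p(\vr)/X\bigr).\label{Pc}
\end{align}
\end{subequations}
For the first inequality, distinguish whether or not $h(\cR(X))\ge2\gamma'\Lambda k$. Inequality \eqref{Pb} follows from the convexity of $\Pi$ and $\Pi(0)=0$. Inequalities \eqref{Pc} hold because $p(\vr)/\vr^\gamma$ is non-decreasing.

Let $\alpha=L^{-5/2}$, and define a reference density $r\in[\vr_N,\vr_1]$ in $\Omega^L$ by
\[
h(r)=h(\vr_N)+\sum_i\bigl(h(\vr_i)-h(\vr_N)\bigr)\zeta_i .
\]
We extend $r$ by zero. The approximate problem is to find $u\in W^{1,2}_0(\Omega^L)$ and $0\le\vr\in L^{2\beta}(\Omega^L)$ such that
\begin{subequations}\label{AP}
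\begin{align}
&\Div(\vr u)=\alpha(r-\vr)\quad\text{in }\R^3,\label{APa}\\
&\Div(\vr u\otimes u)+\alpha\vr u+\nabla p(\vr)=\Div\bS(\nabla u)\quad\text{in }\Omega^L .\label{APb}
\end{align}
\end{subequations}
A solution is constructed in Appendix \ref{AppB}. We fix one, and abbreviate $p=p(\vr)$, $h=h(\vr)$, $P=P(\vr)$, $\bS=\bS(\nabla u)$. We always take $L$ so large that $\alpha\vr_1L^2\le\mu$.

Since $\beta>4$, we have $p,\,\vr|u|^2\in L^2$ and $\vr u\in L^3$. Hence \eqref{APa} may be tested with functions in $W^{1,3/2}(\Omega^L)$, and \eqref{APb} with fields in $W^{1,2}_0(\Omega^L)$. The latter equation is equivalent to
\begin{equation}\label{APc}
\vr u\cdot\nabla u+\alpha ru+\nabla p=\Div\bS .
\end{equation}
Lemma \ref{DL}, applied to truncations of $P$, gives
\begin{equation}\label{APd}
\Div(Pu)+p\Div u=\alpha(r-\vr)h\quad\text{in }\R^3 .
\end{equation}
Test \eqref{APc} with $u$, \eqref{APd} with $1$, and \eqref{APa} with $\frac12|u|^2$ and with $h(r)$. Dropping the term $\frac\alpha2\int(\vr+r)|u|^2$, we obtain
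\begin{equation}\label{En}
\int\bS:\nabla u+\alpha\int(\vr-r)\bigl(h(\vr)-h(r)\bigr)\le\sum_i\bigl(h(\vr_i)-h(\vr_N)\bigr)\Phi_i .
\end{equation}
We put $\cD=\mu\|\nabla u\|_{L^2}^2$ and note that $\cD\le\int\bS:\nabla u$.

\subsection{Preliminary results}

We fix exponents that depend only on $\gamma$, in the following order:
\begin{itemize}
\item $\theta\in(0,1)$ such that $n:=3-(3-\theta)/\gamma>1$;
\item $\sigma\in(1,2)$ such that $\theta\sigma'<2$ and $q:=n\sigma/(3-\sigma)>2$;
\item $s\in(1,\sigma)$ such that $2s<q$ and $s(q-2)/(q-2s)\le\gamma$.
\end{itemize}
Let $A=\mu|\nabla u|+\alpha\vr_1L|u|$. Poincar\'e's inequality gives $\|A\|_{L^2}\le C\mu\|\nabla u\|_{L^2}$.

Write $[f]_{k,B}=(|B|^{-1}\int_B|f|^k)^{1/k}$. For a ball $B$ of radius $R$ with $2B\subset\Omega^L$, let $u_B$ be the mean of $u$ over $2B$, and let
\begin{gather*}
p_B=[p]_{1,B},\qquad a_B=[A]_{\sigma,2B},\qquad e_B=R\,[\nabla u]_{\sigma,2B},\\
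\kappa_B=(|u_B|+e_B+\alpha R)\,e_B,\qquad
w_B=\kappa_B\,\cR\bigl(p_B+a_B+\Pi(\kappa_B)\bigr).
\end{gather*}
The next lemma is a local form of the weighted estimates of \cite{BN,FSW,JZ,PW}. It matters that the mean velocity enters $\kappa_B$ only linearly.

\begin{lemma}\label{L1}
For every such ball,
\[
[p-p_B]_{s,B}\le C(a_B+w_B),\qquad
\bigl[\vr(|u|+\alpha R)|u-u_B|\bigr]_{s,B}\le Cw_B .
\]
\end{lemma}

\begin{proof}
Rescale $x$ so that $B$ becomes the unit ball $B_1$, treating $\bS$ as a given field. Then $\alpha$ is replaced by $\tilde\alpha=\alpha R$. Put $v=u-u_B$ and $Q=\vr(|u|+\tilde\alpha)|v|$. By \eqref{AP},
\begin{equation}\label{loc}
\Div(\vr u\otimes v)+\tilde\alpha\vr v+\nabla p=\Div\bS-\tilde\alpha ru_B\quad\text{in }B_2 .
\end{equation}
Here $\|\bS\|_{L^\sigma(B_2)}+\tilde\alpha\vr_1|u_B|\le Ca_B$ and $\|v\|_{W^{1,\sigma}(B_2)}\le Ce_B$. For $1\le\tau\le2$ let
\[
X(\tau)=\|p-p_B\|_{L^s(B_\tau)}+\|Q\|_{L^s(B_\tau)}<\infty .
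\]
By \eqref{Nec} and \eqref{loc},
\begin{equation}\label{X1}
X(\tau)\le C\bigl(a_B+\|Q\|_{L^s(B_\tau)}\bigr).
\end{equation}

Fix $1\le\tau<\tau_1\le2$ and put $\cP=(\tau_1-\tau)^{-1}(p_B+a_B+X(\tau_1))$. We may assume $\cP>0$. We claim that
\begin{equation}\label{Mor}
\int_{B_\tau}p(x)\,|x-y|^{-\theta}\,dx\le C\cP\qquad\text{for all }y\in B_2 .
\end{equation}
Let $z$ be the orthogonal projection of $x-y$ onto a plane perpendicular to $u_B$, and let $f=z|z|^{-\theta}$. The matrix $\nabla f$ is symmetric, positive semi-definite, and annihilates $u_B$. Therefore
\[
v_ku_j\partial_jf_k=v_kv_j\partial_jf_k\ge0 .
\]
Moreover, $\Div f=(2-\theta)|z|^{-\theta}\ge|x-y|^{-\theta}$, and $\|\nabla f\|_{L^{\sigma'}(B_2)}\le C$ because $\theta\sigma'<2$. Test \eqref{loc} with $\chi f$, where $\chi\in C_c^\infty(B_{\tau_1})$ is a cut-off function with $\chi=1$ on $B_\tau$ and $|\nabla\chi|\le2/(\tau_1-\tau)$. This gives \eqref{Mor}.

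Now use \eqref{Pc} with $X=\cP$ and $\Lambda=\max\{1,\ell^{-(3-\theta)/\gamma}\}$. Together with \eqref{Mor}, it yields
\[
\int_{B_\tau\cap B(y,\ell)}\vr\le C\cR(\cP)\,\ell^n\quad\text{for all balls }B(y,\ell),\qquad
\|\vr\|_{L^\gamma(B_\tau)}\le C\cR(\cP).
\]
The trace inequality \eqref{Ad}, applied to an extension of $v$, gives $\int_{B_\tau}\vr|v|^q\le C\cR(\cP)e_B^q$. Write
\[
(\vr|v|^2)^s=(\vr|v|^q)^{2s/q}\vr^{\,s-2s/q}.
\]
H\"older's inequality and the choice of $s$ show that $\|\vr|v|^2\|_{L^s(B_\tau)}\le C\cR(\cP)e_B^2$, and then that $\|\vr v\|_{L^s(B_\tau)}\le C\cR(\cP)e_B$. Thus
\begin{equation}\label{X2}
\|Q\|_{L^s(B_\tau)}\le C\kappa_B\cR(\cP).
\end{equation}
Combining \eqref{X1}, \eqref{X2} and \eqref{Pa}, we find
\[
X(\tau)\le\tfrac12X(\tau_1)+C(\tau_1-\tau)^{-\gamma'}(a_B+w_B).
\]
By the iteration lemma of Appendix \ref{AppA}, $X(3/2)\le C(a_B+w_B)$. This proves the first assertion. By \eqref{Pa}, it also gives $X(3/2)\le C(p_B+a_B+\Pi(\kappa_B))$. The second assertion now follows from \eqref{X2} with $\tau=1$ and $\tau_1=3/2$.
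\end{proof}

If the first estimate were summed over concentric balls, the viscous terms $a_B$ would accumulate. The effective viscous flux $G=p-\nu\Div u$ avoids this.

\begin{lemma}\label{L2}
Let $B^k=B(x,2^{-k}R)$ for $k\ge0$, with $2B^0\subset\Omega^L$. Then, for all $j$ and $k$,
\[
|p_{B^j}-p_{B^k}|\le C\Bigl(\sup_la_{B^l}+\sum_lw_{B^l}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $R_k$ be the radius of $B^k$, and let $G_k$ be the mean of $G$ over $B^k$. Let $\xi$ be the continuous radial field with
\[
\Div\xi=|B^{k+1}|^{-1}\mathbf 1_{B^{k+1}}-|B^k|^{-1}\mathbf 1_{B^k}.
\]
It is a gradient, it vanishes outside $B^k$, and $|\xi|+R_k|\nabla\xi|\le CR_k/|B^k|$. In particular, $\int\bS:\nabla\xi=\nu\int\Div u\,\Div\xi$. Test the unscaled form of \eqref{loc}, written for the ball $B^k$, with $\xi$. Lemma \ref{L1} gives
\[
|G_{k+1}-G_k|\le Cw_{B^k}+C\alpha\vr_1R_k|u_{B^k}|\le Cw_{B^k}+C(R_k/L)\,a_{B^k}.
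\]
It remains to sum over $k$ and to use $|G_k-p_{B^k}|\le Ca_{B^k}$.
\end{proof}

\subsection{A regularized enthalpy}

\begin{proposition}\label{key}
Let $D=D_i$ and $t>(\alpha L)^2$. There are functions $M\ge0$ and $\hh$ on $D$ such that
\begin{equation}\label{K1}
0\le\hh\le2t,\qquad
\|\nabla\hh\|_{L^2(D)}\le C\sqrt t\,\|\nabla u\|_{L^2},\qquad
\|M\|_{L^2(D)}\le C\mu\|\nabla u\|_{L^2},
\end{equation}
and, almost everywhere,
\begin{equation}\label{K2}
\Pi(\hh)\le p+M\ \text{ in }D,\qquad
p\le\Pi(\hh)+M\ \text{ in }\{|u|^2\le4t,\ \hh<2t\}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Two majorants.}
Let $\cM$ be the uncentred Hardy--Littlewood maximal operator, and put $g=(\cM|\nabla u|^\sigma)^{1/\sigma}$. Since $\sigma<2$, we have $\|g\|_{L^2}\le C\|\nabla u\|_{L^2}$.

With a large constant $C_0$, to be fixed in Step 2, define for $k\in\mathbb Z$ and $x\in D$
\begin{gather*}
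E_k=\{z\in D:\ 2^k/C_0\le d(z)\le C_02^k\},\qquad
b_k(x)^2=2^{-3k}\int_{E_k\cap B(x,C_02^k)}A^2,\\
M_0(x)=(\cM A^\sigma)^{1/\sigma}(x)+\sum_{2^k\ge d(x)/C_0}b_k(x).
\end{gather*}
By the Cauchy--Schwarz inequality, the square of the last sum is at most $C\sum_k(2^k/d(x))^{1/2}b_k(x)^2$. By Fubini's theorem and (G2), the integral of the $k$-th term over $D$ is at most $C\int_{E_k}A^2$. The sets $E_k$ have bounded overlap, so
\[
\|M_0\|_{L^2(D)}\le C\|A\|_{L^2}\le C\mu\|\nabla u\|_{L^2}.
\]

Next, let
\[
\delta(x,y)=\sup\{f(x)-f(y):\ f\text{ Lipschitz on }\R^3,\ |\nabla f|\le g\text{ a.e.}\}.
\]
This function is symmetric. Let $\psi_x(\ell)$ be the infimum of $g$ over the closed ball $\overline{B(x,\ell)}$. The functions $z\mapsto\int_0^{|z-x|}\min\{\psi_x(\ell),j\}\,d\ell$ are admissible for all $j\ge1$. Together with the usual pointwise inequality for Sobolev functions \cite{Ha}, this gives
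\begin{equation}\label{del}
\int_0^{|x-y|}\psi_x(\ell)\,d\ell\le\delta(x,y)\le C|x-y|\bigl(\cM g(x)+\cM g(y)\bigr).
\end{equation}

\emph{Step 2. Chains of balls.}
Let $x\ne y$ be Lebesgue points of $p$ and $u$ in $D$. We join them by a doubly infinite chain $\mathcal C$ of balls $B$ with $2B\subset D$.

If $|x-y|\le d(x)/10$, the chain consists of the balls $B(x,2^{1-k}|x-y|)$ and $B(y,2^{-k}|x-y|)$, $k\ge0$. Otherwise, take the curve from (G1). Choose points $z_0=x,\dots,z_J=y$ on it, with $z_{j+1}$ at arc length $d(z_j)/8$ from $z_j$; the last step may be shorter. The chain consists of the balls $B(z_j,d(z_j)/4)$, together with $B(x,2^{-k}d(x)/4)$ and $B(y,2^{-k}d(y)/4)$, $k\ge1$.

In both cases the chain has the following properties.
\begin{itemize}
\item Consecutive balls have comparable radii and overlap in a fixed proportion of their volume.
\item All radii are at most $C|x-y|$, and each dyadic interval contains the radii of at most $C$ balls.
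\item For each ball $B$, of radius $R$, there is $x_*\in\{x,y\}$ with $2B\subset B(x_*,CR)$. If $B=B(z_j,d(z_j)/4)$, then also $R\ge c\,d(x_*)$.
\end{itemize}
For the balls centred at the $z_j$, the point $x_*$ is the endpoint that is nearer along the curve, and the last two properties follow from (G1).

Put $\bar M=M_0(x)+M_0(y)$. The third property gives $a_B\le C\bar M$ for all $B\in\mathcal C$. If $C_0$ is large, it also gives $a_B\le Cb_k(x_*)$ for the balls centred at the $z_j$, where $2^k\le R<2^{k+1}$ and $2^k\ge d(x_*)/C_0$. Hence the sum of $a_B$ over these balls is at most $C\bar M$.

Similarly, $e_B\le CR\,\psi_{x_*}(CR)$. Since $\psi_{x_*}$ is non-increasing, \eqref{del} and Poincar\'e's inequality yield
\[
\sum_{B\in\mathcal C}e_B\le C\delta(x,y),\qquad
|u_B-u(y)|\le C\delta(x,y)\quad\text{for all }B\in\mathcal C .
\]

\emph{Step 3. A two-point inequality.}
Assume that $|u(y)|^2\le4t$ and $\delta(x,y)\le\sqrt t$. Then $|u_B|+e_B+\alpha R\le C\sqrt t$ on the whole chain, and so
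\begin{equation}\label{Kb}
K:=\sum_{B\in\mathcal C}\kappa_B\le C\sqrt t\,\delta(x,y).
\end{equation}
Let $p^*=\sup_{\mathcal C}p_B$. This is finite, because $p_B$ converges at both ends of the chain. Apply Lemma \ref{L2} to the two concentric families, and Lemma \ref{L1} to the remaining pairs of consecutive balls. For every $B\in\mathcal C$ we get
\[
|p_B-p(x)|\le C\bar M+CK\,\cR\bigl(p^*+\bar M+\Pi(K)\bigr).
\]
Taking the supremum and using \eqref{Pa}, we find $p^*\le C(p(x)+\bar M+\Pi(K))$. Letting $B$ shrink to $y$, we conclude that, with some $C_1\ge1$,
\begin{equation}\label{TP}
p(y)\le p(x)+C_1\bar M+C_1K\,\cR\bigl(p(x)+\bar M+\Pi(K)\bigr).
\end{equation}

Define
\[
k^+=\Pi^{-1}(p+C_1M_0),\qquad
k^-=\begin{cases}\Pi^{-1}(p-C_1M_0)&\text{if }p\ge2C_1M_0,\\0&\text{otherwise.}\end{cases}
\]
We claim that $k^-(y)\le k^+(x)+CK$. We may assume that $k^-(y)>\max\{k^+(x),K\}$. Put $X=\Pi(k^-(y))$. Each of the numbers $p(x)+M_0(x)$, $M_0(y)$ and $\Pi(K)$ is then at most $X$. So \eqref{TP} gives
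\[
X-\Pi(k^+(x))\le3C_1K\cR(X),
\]
and the claim follows from \eqref{Pb} with $\cR(X)$ in place of $\vr$.

Let $k_t=\min\{k^-,2t\}$. By \eqref{Kb}, there is $C_2\ge2$ such that
\begin{equation}\label{sand}
k_t(y)\le k^+(x)+C_2\sqrt t\,\delta(x,y)\qquad\text{whenever }|u(y)|^2\le4t .
\end{equation}
The restriction $\delta(x,y)\le\sqrt t$ has been dropped here, since \eqref{sand} is trivial in the opposite case.

\emph{Step 4. Definition of $\hh$.}
For each Lebesgue point $y$ with $|u(y)|^2\le4t$, put
\[
f_y=\bigl(k_t(y)-C_2\sqrt t\,\delta(\cdot,y)\bigr)_+ .
\]
The function $\delta(\cdot,y)$ is a supremum of continuous functions, so it is the supremum of countably many of them. Hence $f_y$ is a Sobolev function with $|\nabla f_y|\le C_2\sqrt t\,g$. By \eqref{sand}, $0\le f_y\le\min\{2t,k^+\}$ a.e.\ in $D$.

Let $\hh$ be the essential supremum of the family consisting of $0$ and all the $f_y$. It is the supremum of a countable subfamily, so it satisfies the same bounds. With $M=2C_1M_0$, this proves \eqref{K1} and the first part of \eqref{K2}.

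Finally, suppose that $y$ as above is also a Lebesgue point of $\hh$, and that $\cM g(y)$ and $\cM\cM g(y)$ are finite. By \eqref{del}, the mean of $\hh$ over a small ball $B(y,\ell)$ is at least
\[
k_t(y)-C\sqrt t\,\ell\,\bigl(\cM g(y)+\cM\cM g(y)\bigr).
\]
Thus $\hh\ge k_t$ a.e.\ in $\{|u|^2\le4t\}$. Where also $\hh<2t$, we get $\hh\ge k^-$, and hence $p\le\Pi(\hh)+M$.
\end{proof}

\subsection{Uniform bounds}\label{Sunif}

\subsubsection{The mass flux}\label{Sflux}

Let $t=\Lambda h(\vr_1)$, where $\Lambda\ge4$ will be chosen below. Take $L$ so large that $t>(\alpha L)^2$ and $\alpha\vr_1\mu t\le p(\vr_1)^2$. Fix $i$, write $\zeta=\zeta_i$, and define on $D=D_i$ the regularized Bernoulli function
\[
H=\tfrac12|u|^2+\hh .
\]
By \eqref{K1}, \eqref{K2} and \eqref{Pb},
\begin{equation}\label{H1}
|u|\le2\sqrt t,\qquad p\le\Pi(2t)+M,\qquad\vr|h-\hh|\le\gamma'M\qquad\text{in }\{H<2t\},
\end{equation}
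and $\|\nabla H\|_{L^2(\{H<2t\})}\le C\sqrt t\,\|\nabla u\|_{L^2}$.

Let $\varphi$ be smooth and non-decreasing, with $\varphi=0$ on $(-\infty,t]$, $\varphi=1$ on $[2t,\infty)$, and $t\varphi'+t^2|\varphi''|\le C$. Put $\Psi=\zeta\varphi'(H)$, extended by zero to $\Omega^L$. Then $0\le\Psi\le C/t$, $\Psi\in W^{1,2}(\Omega^L)$ and $\Psi u\in W^{1,2}_0(\Omega^L)$. Sobolev's inequality gives $\|u\nabla\zeta\|_{L^2}\le C\|\nabla u\|_{L^2}$, and therefore
\begin{equation}\label{H2}
\bigl\|\,|u||\nabla\Psi|\,\bigr\|_{L^2}+\|\nabla(\Psi u)\|_{L^2}\le Ct^{-1}\|\nabla u\|_{L^2}.
\end{equation}

Test \eqref{APc} with $\Psi u$, \eqref{APd} with $\Psi$, and \eqref{APa} with $-\Psi\hh$. The second operation is justified by mollifying $P$ as in Lemma \ref{DL}, since $P$ and $u\cdot\nabla\Psi$ belong to $L^2$ and $\Psi$ is bounded. Adding the three identities and using $p+P=\vr h$, we obtain
\begin{equation}\label{Ber}
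\begin{aligned}
\int\Psi\,\vr u\cdot\nabla H={}&\int\Bigl(\vr(h-\hh)\,u\cdot\nabla\Psi-\bS:\nabla(\Psi u)\Bigr)\\
&-\alpha\int r|u|^2\Psi+\alpha\int(r-\vr)(h-\hh)\Psi .
\end{aligned}
\end{equation}
On the other hand, \eqref{APa} tested with $\zeta\varphi(H)$ gives
\begin{equation}\label{Fl}
\Phi_i=-\int(1-\varphi(H))\,\vr u\cdot\nabla\zeta+\int\Psi\,\vr u\cdot\nabla H+\alpha\int(r-\vr)\zeta\varphi(H).
\end{equation}
We bound the terms in these two identities from above.

By \eqref{K1}, \eqref{H1} and \eqref{H2}, the first integral on the right of \eqref{Ber} is at most $C\cD/t$. The second term is non-positive. The part of the third term over $\{\vr\ge r\}$ is at most
\[
C\alpha t^{-1}|D|^{1/2}\|M\|_{L^2}\le Ct^{-1}(\cD+\mu L^{-2}).
\]

The part of that term over $\{\vr<r\}$, and the last term of \eqref{Fl}, are at most $C\alpha\vr_1|Z|$, where $Z=\{x\in D:\vr<r,\ H>t\}$. At a point of $Z$, either $|u|^2>t$ or $\hh>2h(\vr_1)$. In the second case, \eqref{K2} and the convexity of $\Pi$ give $M\ge2p(\vr_1)-p\ge p(\vr_1)$. By the inequalities of Chebyshev and Poincar\'e and the choice of $L$,
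\[
\alpha\vr_1|Z|\le C\alpha\vr_1\Bigl(\frac{L^2}{t}+\frac{\mu^2}{p(\vr_1)^2}\Bigr)\|\nabla u\|_{L^2}^2\le\frac{C\cD}t .
\]

It remains to treat the first term of \eqref{Fl}. Let $\vr_t=h^{-1}(2t)$, and note that $\vr_t\le(2\Lambda)^{1/(\gamma-1)}\vr_1$. By \eqref{H1} and the concavity of $\cR$,
\[
\vr\le\vr_t\bigl(1+M/\Pi(2t)\bigr)\le\vr_t+CM/t\quad\text{in }\{H<2t\}.
\]
So this term is at most
\[
C\vr_t\sqrt t+Ct^{-1}\|M\|_{L^2}\|u\nabla\zeta\|_{L^2}\le C\vr_t\sqrt t+C\cD/t .
\]

Altogether, with constants independent of $\Lambda$,
\begin{equation}\label{Fl2}
\Phi_i\le C_3\frac{\cD}{t}+C\vr_t\sqrt t+\frac{C\mu}{tL^2}\qquad(i=1,\dots,N).
\end{equation}
By \eqref{En}, $\cD\le Nh(\vr_1)\max_i(\Phi_i)_+$. We now fix $\Lambda=\max\{4,2NC_3\}$, so that the first term on the right of \eqref{Fl2} can be absorbed. For all large $L$ we conclude that
\begin{equation}\label{U1}
\Phi_i\le C\vr_1c_1\qquad(i=1,\dots,N).
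\end{equation}

\subsubsection{The density in the outlets}

From now on, constants may depend on all the data, but not on $L$. By \eqref{En} and \eqref{U1},
\begin{equation}\label{U2}
\|\nabla u\|_{L^2}+\|u\|_{L^6}+\|M\|_{L^2(D_i)}+\|\nabla\hh\|_{L^2(D_i)}\le C .
\end{equation}
The second term of \eqref{En} shows that $|\{x\in D_i:|\vr-\vr_i|>\delta\}|\le C_\delta L^{5/2}$ for every $\delta>0$. Hence the set where
\[
|\vr-\vr_i|\le\delta,\qquad M\le\delta,\qquad|u|^2\le4t
\]
fills a proportion of $D_i$ that tends to $1$ as $L\to\infty$. For small $\delta$, \eqref{K2} and \eqref{Pb} give $\hh<2t$ and $\vr|h-\hh|\le\gamma'\delta$ on this set. Since $0\le\hh\le2t$, the mean $\bar h_i$ of $\hh$ over $D_i$ satisfies
\[
\vr_i^L:=h^{-1}(\bar h_i)\to\vr_i\quad\text{as }L\to\infty .
\]

We claim that, a.e.\ in $D_i$,
\[
\min\{1,|\vr-\vr_i^L|\}\le C\bigl(|\hh-\bar h_i|+|u|+\min\{1,M\}\bigr).
\]
This is clear where $|u|^2>4t$ or $\hh=2t$. Elsewhere, \eqref{K2} gives $|p(\vr)-p(\vr_i^L)|\le M+C|\hh-\bar h_i|$, and the convexity of $p$ gives $|\vr-\vr_i^L|\le C|p(\vr)-p(\vr_i^L)|$. By (G3) and \eqref{U2}, we conclude that
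\begin{equation}\label{U3}
\int_{D_i}\min\{1,|\vr-\vr_i^L|\}^6\le C .
\end{equation}

\subsubsection{The pressure}

We show that
\begin{equation}\label{U4}
\limsup_{L\to\infty}\int_{B(x,1)}(p+\vr|u|^2)^s\le C\qquad\text{for all }x\in\R^3 .
\end{equation}
For balls of a fixed radius, $a_B$ and $\kappa_B$ are bounded, by \eqref{U2}. Suppose that $p\le C$ on a fixed proportion of such a ball. Lemma \ref{L1} then gives $p_B\le C(1+w_B)$, and \eqref{Pa} gives $p_B\le C$.

By \eqref{U3}, this applies to every ball $B$ of a sufficiently large fixed radius with $2B\subset D_i$. By Chebyshev's inequality, the bound passes from one ball to the next along any chain of bounded length. Thus $p_B\le C$ for all balls of any given radius with $2B\subset\Omega$, once $L$ is large. Lemma \ref{L1} now gives \eqref{U4} away from the boundary.

Near a boundary point, choose coordinates $x=(x',x_3)$ in which $\Omega$ is given by $f(x):=x_3-\psi(x')>0$. Put
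\[
O_\tau=\{|x'|<\tau\ell_0,\ 0<f<\tau\ell_0\},\qquad1\le\tau\le2 .
\]
The number $\ell_0$ and the $C^2$ norm of $\psi$ can be taken uniform along $\partial\Omega$. We repeat the proof of Lemma \ref{L1} with $O_\tau$ in place of $B_\tau$, with $0$ in place of $u_B$, and with the mean of $p$ over a fixed interior ball of $O_1$ in place of $p_B$. The result is a bound on $p$ and $\vr|u|^2$ in $L^s(O_1)$, which completes the proof of \eqref{U4}.

Only \eqref{Mor} needs a new argument. We use a test function of the type introduced in \cite{FSW}. For $y\in O_2$, let
\[
\Gamma(x)=\sum_\pm\frac{f(x)\pm f(y)}{\bigl(|f(x)\pm f(y)|+|x-y|^2\bigr)^\theta},\qquad
\omega(x)=\sum_\pm\bigl(|f(x)\pm f(y)|+|x-y|^2\bigr)^{-\theta}.
\]
The function $\Gamma$ is bounded and vanishes on $\partial\Omega$. Its gradient is
\[
\nabla\Gamma=\omega_1\nabla f+\omega_2\,(x-y),\qquad(1-\theta)\omega\le\omega_1\le\omega,\quad|\omega_2|\le2\omega .
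\]
Also $\omega\ge c|x-y|^{-\theta}$ and $\omega|x-y|^2\le C$, and $\|\omega\|_{L^{\sigma'}(O_2)}\le C$ because $\theta\sigma'<2$.

The matrix $T=\vr u\otimes u+p\,\mathbb I$ is positive semi-definite, and $|\nabla f|\ge1$. The Cauchy--Schwarz inequality for the quadratic form of $T$ gives
\[
T:(\nabla f\otimes\nabla\Gamma)\ge\tfrac{1-\theta}2\,\omega\,T\nabla f\cdot\nabla f-C\operatorname{tr}T
\ge c\,p\,|x-y|^{-\theta}-C(p+\vr|u|^2).
\]
Let $\chi$ be a cut-off function that equals $1$ on $O_\tau$ and vanishes near $\Omega\cap\partial O_{\tau_1}$, with $|\nabla\chi|\le C/(\tau_1-\tau)$. Testing \eqref{APb} with $\chi\Gamma\nabla f$ yields \eqref{Mor}.

\subsection{Limit $L\to\infty$}

We now denote the approximate solutions by $(\vr_L,u_L)$, and their pressures by $p_L$. Along a subsequence, $\nabla u_L\rightharpoonup\nabla u$ in $L^2$, $u_L\to u$ a.e., and $\vr_L\rightharpoonup\vr$ in $L^{s\gamma}_{\rm loc}$. We may also assume that $\vr_L$ generates a Young measure on $[0,\infty)$. Its action on a function of the variable $z$ is written $\langle\cdot\rangle$, so that $\vr=\langle z\rangle$.

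The term $L^{-1}\vr_L^\beta$ tends to zero locally in measure, hence in $L^1_{\rm loc}$ by \eqref{U4}. By Lemma \ref{EF}, we may assume that $p_L-\nu\Div u_L\to G$ in $L^1_{\rm loc}(\Omega)$.

\subsubsection{Compactness of the density}

We follow the method of Lions \cite{Li} and Feireisl \cite{Fe}, taking care of the behaviour at infinity. By \eqref{U2} and lower semicontinuity,
\[
\nu\Div u=\langle z^\gamma-G\rangle,\qquad V:=\langle|z^\gamma-G|^2\rangle\in L^1(\Omega).
\]
We claim that also
\begin{equation}\label{W}
W:=\langle|z-\vr|^2\rangle\in L^1(\Omega).
\end{equation}
Put $\bar p=\langle z^\gamma\rangle\ge\vr^\gamma$. Then $W\le\langle|z-\bar p^{1/\gamma}|^2\rangle$ and $\langle|z^\gamma-\bar p|^2\rangle\le V$. Moreover,
\[
|z-\bar p^{1/\gamma}|\le\min\bigl\{|z^\gamma-\bar p|^{1/\gamma},\ \bar p^{\,1/\gamma-1}|z^\gamma-\bar p|\bigr\}.
\]
So $W\le1+V$ everywhere, and $W\le CV$ where $\vr\ge\vr_N/4$. By \eqref{U3}, the sets $\{x\in\Omega^L:\vr_L<\vr_N/2\}$ have uniformly bounded measure. Hence $\{x\in\Omega:\vr<\vr_N/4\}$ has finite measure, and \eqref{W} follows.

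Let $b$ be as in \eqref{ren}, and put $T_b(z)=zb'(z)-b(z)$. We renormalize \eqref{APa} by Lemma \ref{DL} and let $L\to\infty$. This gives
\begin{equation}\label{R1}
\Div(\langle b\rangle u)+\nu^{-1}\langle T_b(z)(z^\gamma-G)\rangle=0\quad\text{in }\R^3,
\end{equation}
where the second term is understood to vanish outside $\Omega$.

Next we prove \eqref{ren}. Let $\eta_k$ be a smooth, concave, non-decreasing function that equals $z$ on $[0,k]$ and is constant for large $z$. Put $Z_k=\langle\eta_k\rangle$. By \eqref{R1}, $\Div(Z_ku)=F_k$, where
\[
|F_k|\le\nu^{-1}\langle\eta_k^2\,\mathbf 1_{z>k}\rangle^{1/2}V^{1/2}.
\]
Lemma \ref{DL} gives
\[
\Div(b(Z_k)u)+T_b(Z_k)\Div u=b'(Z_k)F_k .
\]
Since $\langle z^2\rangle<\infty$ a.e., we have $Z_k\to\vr$ and $F_k\to0$ a.e. Since $\eta_k$ is $1$-Lipschitz, $\langle\eta_k^2\rangle\le Z_k^2+W$. As $b'$ has compact support, it follows that $|b'(Z_k)F_k|\le C(1+W)^{1/2}V^{1/2}$. Dominated convergence now yields \eqref{ren}.

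Finally, let $T_k(z)=\min\{(z-1/k)_+,k\}$, and define $b_k$ by
\[
b_k(0)=0,\qquad b_k'(z)=-\int_z^\infty\frac{T_k'(y)}y\,dy .
\]
Then $b_k$ is admissible in \eqref{ren}, and $T_{b_k}=T_k$. Subtracting \eqref{ren} from \eqref{R1}, we obtain
\[
\Div\bigl((\langle b_k\rangle-b_k(\vr))u\bigr)+\nu^{-1}\bigl\langle(T_k(z)-T_k(\vr))(z^\gamma-G)\bigr\rangle=0 .
\]
Test this identity with $\chi(x/R)$, where $\chi\in C_c^\infty(\R^3)$ equals $1$ on the unit ball. Since $|\langle b_k\rangle-b_k(\vr)|\le C_kW^{1/2}$, the first term contributes at most
\[
C_k\|W^{1/2}\|_{L^2(\{|x|>R\})}\,\|u\|_{L^6}\,\|\nabla\chi\|_{L^3},
\]
which tends to zero as $R\to\infty$. The second term is dominated by $\nu^{-1}W^{1/2}V^{1/2}\in L^1(\Omega)$, uniformly in $k$. Letting $R\to\infty$ and then $k\to\infty$, we find
\[
0=\int_\Omega\langle(z-\vr)(z^\gamma-G)\rangle=\int_\Omega\langle(z-\vr)(z^\gamma-\vr^\gamma)\rangle .
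\]
The Young measure is therefore a Dirac mass. Along a further subsequence, $\vr_L\to\vr$ a.e.

\subsubsection{Limit in the equations}

By \eqref{U4} and Vitali's theorem, the functions $\vr_L$, $\vr_Lu_L$, $\vr_Lu_L\otimes u_L$ and $p_L$ converge in $L^1_{\rm loc}(\R^3)$ to $\vr$, $\vr u$, $\vr u\otimes u$ and $\vr^\gamma$. Since $\alpha\to0$, the pair $(\vr,u)$ solves \eqref{NS}, and the fluxes converge.

Fatou's lemma, applied to \eqref{U3} and \eqref{U4}, gives \eqref{far}, and with it the condition at infinity. Inequality \eqref{EI} follows from \eqref{En} by lower semicontinuity. The bounds \eqref{choke} follow from \eqref{U1}, \eqref{EI} and $\sum_i\Phi_i=0$. Theorem \ref{T1} is proved. \qed

\section{Choking of flows with bounded density}\label{S3}

Uniqueness is not known for large data, so one may ask whether \eqref{choke} is merely a feature of our construction. Let $(\vr,u)$ be \emph{any} weak solution that satisfies \eqref{EI} and has $\vr\in L^\infty(\Omega)$. We return to $p=\vr^\gamma$ and $h=\gamma'\vr^{\gamma-1}$, and we put $\alpha=0$, $A=\mu|\nabla u|$ and $D=\Omega_i$.

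The functions $p$ and $\vr|u|^2$ are locally square integrable, and \eqref{APd} holds by Lemma \ref{DL}. Properties (G1) and (G2) hold for $\Omega_i$. The size of the domain entered Lemmas \ref{L1}, \ref{L2} and Proposition \ref{key} only through terms containing $\alpha$. These three results therefore hold in the present setting, with the same proofs.

Take $t=\Lambda h(\vr_1)$ with $\Lambda\ge4$, and define $H$, $\varphi$ and $\Psi$ as in Section \ref{Sflux}. By \eqref{K2}, at almost every point of $\{H>t\}$ one of the following holds:
\[
|u|^2>t,\qquad M\ge\tfrac12p(\vr_1),\qquad p\ge\tfrac32p(\vr_1).
\]
Each of these conditions defines a subset of $\Omega_i$ of finite measure. So $\{H>t\}$ has finite measure.

Multiply the test functions used for \eqref{Ber} and \eqref{Fl} by a cut-off function $\chi(x/R)$. The additional terms are bounded by a constant, independent of $R$, times
\[
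\frac1R\int_{\{H>t\}}(1+|\bS|)\,|u| .
\]
This tends to zero as $R\to\infty$. Hence \eqref{Ber} and \eqref{Fl} hold with $\alpha=0$, and we obtain
\[
\Phi_i\le C_3\frac{\cD}t+C\vr_t\sqrt t\qquad(i=1,\dots,N).
\]
We choose $\Lambda$ as before, and use \eqref{EI} and $\sum_i\Phi_i=0$. This proves the following result.

\begin{theorem}\label{T2}
Let $\gamma>1$. Every weak solution of \eqref{NS}, \eqref{BC} that has bounded density and satisfies the energy inequality \eqref{EI} obeys the bounds \eqref{choke}. The constant depends only on $\Omega$, $\gamma$ and $\lambda/\mu$. In particular, it is independent of $\|\vr\|_{L^\infty}$, of the size of the viscosity, and of $\vr_2,\dots,\vr_N$.
\end{theorem}

Dilating $\Omega$ by a factor $\ell$ amounts to dividing both viscosities by $\ell$. In the dilated domain, the bound therefore reads $|\Phi_i|\le C\ell^2\vr_1c_1$. This is the order of magnitude predicted by the one-dimensional theory. Our argument does not give the sharp constant.

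\appendix

\section{Auxiliary results}\label{AppA}

\subsection{Three inequalities}

Let $O$ be a bounded Lipschitz domain, and let $1<s<\infty$. The boundedness of the Bogovskii operator \cite[Chapter III]{Ga} gives
\begin{equation}\label{Nec}
\|f-\bar f\|_{L^s(O)}\le C\|\nabla f\|_{W^{-1,s}(O)},
\end{equation}
where $\bar f$ is the mean of $f$ over $O$ or over a fixed ball in $O$. The constant is uniform for the families $B_\tau$ and $O_\tau$ used above.

Let $1<\sigma<3$, $3-\sigma<n\le3$ and $q=n\sigma/(3-\sigma)$. Suppose that $\vr\ge0$ satisfies $\int_{B(y,\ell)}\vr\le K\ell^n$ for all balls in $\R^3$. The trace inequality of Adams \cite{Ad} states that
\begin{equation}\label{Ad}
\int\vr|f|^q\le CK\|\nabla f\|_{L^\sigma}^q\qquad\text{for all }f\in W^{1,\sigma}(\R^3).
\end{equation}

We also use the iteration lemma \cite[Chapter V, Lemma 3.1]{Gi}. If $X\ge0$ is bounded on $[1,2]$, and $X(\tau)\le\frac12X(\tau_1)+K(\tau_1-\tau)^{-a}$ whenever $1\le\tau<\tau_1\le2$, then $X(3/2)\le C(a)K$.

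\subsection{Renormalization and the effective viscous flux}

\begin{lemma}[DiPerna and Lions \cite{DL}]\label{DL}
Let $f\in L^2_{\rm loc}(\R^3)$, $u\in W^{1,2}_{\rm loc}(\R^3)$ and $\Div(fu)=F\in L^1_{\rm loc}(\R^3)$. The mollifications $f_\varepsilon$ of $f$ satisfy $\Div(f_\varepsilon u)\to F$ in $L^1_{\rm loc}$. Moreover,
\[
\Div(b(f)u)+(fb'(f)-b(f))\Div u=b'(f)F
\]
for every $C^1$ function $b$ with bounded derivative.
\end{lemma}

The next lemma is a form of Lions' theorem on the effective viscous flux \cite{Li}.

\begin{lemma}\label{EF}
Let $O$ be a ball and $s>1$. Suppose that $u_k$ is bounded in $W^{1,2}(O)$ and converges in measure, and that $m_k$, $m_k\otimes u_k$ and $p_k$ are bounded in $L^s(O)$. Suppose also that $\Div m_k$ and
\[
f_k=\Div(m_k\otimes u_k)+\nabla p_k-\Div\bS(\nabla u_k)
\]
are precompact in $W^{-1,q}(O)$ for some $q>1$. Then $G_k=p_k-\nu\Div u_k$ is precompact in $L^1_{\rm loc}(O)$.
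\end{lemma}

\begin{proof}
We may assume $q<\min\{s,2\}$. Let $\varepsilon>0$, and put $u_k^K=u_k\min\{1,K/|u_k|\}$. For large $K$, H\"older's inequality gives $\|m_k\otimes(u_k-u_k^K)\|_{L^q}<\varepsilon$ for all $k$. The sequence $u_k^K$ converges in every Lebesgue space with finite exponent. So there is $v\in C_c^\infty(O)$ with $\|m_k\otimes(u_k-v)\|_{L^q}<2\varepsilon$ for large $k$.

The sequence $\Div(m_k\otimes v)=m_k\cdot\nabla v+v\Div m_k$ is precompact in $W^{-1,q}$. As $\varepsilon$ is arbitrary, so is $\Div(m_k\otimes u_k)$. Therefore
\[
\Delta G_k=\Div f_k-\Div\Div(m_k\otimes u_k)
\]
is precompact in $W^{-2,q}$. Since $G_k$ is bounded in $L^q$, interior elliptic regularity gives the result.
\end{proof}

\section{Solvability of the approximate problem}\label{AppB}

We use the standard scheme of artificial diffusion and Schaefer's fixed point theorem; see \cite[Chapter 4]{NS} and \cite[Section 2]{CFJP}. Here $L$ is fixed and constants may depend on it. For $\eta>0$, consider in $\Omega^L$ the problem
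\begin{subequations}
\begin{align}
&\alpha\vr-\eta\Delta\vr+\Div(\vr u)=\alpha r,\label{B1}\\
&\Div\bS(\nabla u)=\tfrac12\bigl(\Div(\vr u\otimes u)+\vr u\cdot\nabla u\bigr)+\tfrac\alpha2(\vr+r)u+\nabla p(\vr),\label{B2}
\end{align}
\end{subequations}
with $u=0$ and $\partial_n\vr=0$ on the boundary.

\emph{Existence for $\eta>0$.}
Let $\mathcal X$ be the space of fields $u\in C^1(\overline{\Omega^L})$ that vanish on the boundary. For $u\in\mathcal X$, the adjoint of \eqref{B1} is the Neumann problem for $\alpha-\eta\Delta-u\cdot\nabla$, which obeys the maximum principle. By the Fredholm alternative and duality, \eqref{B1} has a unique solution, and this solution satisfies $\vr\ge0$ and $\int\vr=\int r$. It belongs to $W^{2,k}$ for all $k<\infty$ and depends continuously on $u$.

Let $\mathcal Tu$ be the solution of the Dirichlet problem for the Lam\'e system whose right-hand side is that of \eqref{B2}. By elliptic regularity, $\mathcal T:\mathcal X\to\mathcal X$ is continuous and compact. Suppose that $u=\vartheta\mathcal Tu$ with $0\le\vartheta\le1$. Multiply \eqref{B1} by $h(\vr+\delta)$ and let $\delta\to0$. This gives $\int p\Div u\le\alpha\int(r-\vr)h$. Testing the momentum equation with $u$, we then get
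\begin{equation}\label{B3}
\|\nabla u\|_{L^2}^2+\vartheta\|\vr\|_{L^\beta}^\beta\le C,
\end{equation}
uniformly in $\eta$ and $\vartheta$.

For fixed $\eta$, the elliptic estimate for \eqref{B1} yields
\[
\|\vr\|_{W^{1,6}}\le C(1+\|\vr u\|_{L^6})\le C(1+\|\vr\|_{L^\infty}).
\]
Interpolation with the $L^1$ norm bounds $\vr$ in $W^{1,6}\subset L^\infty$. The right-hand side of \eqref{B2} is then bounded successively in $L^{3/2}$, in $L^k$ for all $k<3$, and in $L^6$. So $u$ is bounded in $W^{2,6}\subset C^1$, uniformly in $\vartheta$. Schaefer's theorem provides a solution $(\vr_\eta,u_\eta)$ of \eqref{B1}, \eqref{B2}.

\emph{Limit $\eta\to0$.}
By \eqref{Nec}, \eqref{B2} and \eqref{B3}, we have $\|p(\vr_\eta)\|_{L^2}\le C(1+\|\vr_\eta\|_{L^6})$. Hence $\vr_\eta$ is bounded in $L^{2\beta}$. Testing \eqref{B1} with $\vr_\eta$ gives $\eta\|\nabla\vr_\eta\|_{L^2}^2\le C$.

In view of \eqref{B1}, equation \eqref{B2} is \eqref{APb} with the additional right-hand side
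\[
\tfrac\eta2u_\eta\Delta\vr_\eta=\tfrac\eta2\Div(\nabla\vr_\eta\otimes u_\eta)-\tfrac\eta2\nabla\vr_\eta\cdot\nabla u_\eta .
\]
This term tends to zero in $W^{-1,q}$ for $1<q<3/2$. A subsequence therefore converges weakly to a pair $(\vr,u)$ that solves \eqref{AP}, with $p(\vr)$ replaced by the weak limit $\bar p$ of $p(\vr_\eta)$. We denote other weak limits by a bar as well. Lemma \ref{EF} applies and gives
\begin{equation}\label{B4}
\overline{\vr p}-\vr\bar p=\nu\bigl(\overline{\vr\Div u}-\vr\Div u\bigr).
\end{equation}

Multiplying \eqref{B1} by $\log(\vr_\eta+\delta)$, we find
\[
\int\bigl(\vr_\eta-\delta\log(\vr_\eta+\delta)\bigr)\Div u_\eta\le\alpha\int(r-\vr_\eta)\log(\vr_\eta+\delta).
\]
By Lemma \ref{DL}, the limit $(\vr,u)$ satisfies the same relation with equality. The integrand on the right is a concave function of the density. Letting $\eta\to0$ and then $\delta\to0$, we obtain $\int\overline{\vr\Div u}\le\int\vr\Div u$. By \eqref{B4},
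\[
\limsup_{\eta\to0}\int|\vr_\eta-\vr|^{\gamma+1}\le\lim_{\eta\to0}\int(\vr_\eta-\vr)\bigl(p(\vr_\eta)-p(\vr)\bigr)\le0 .
\]
Thus $\bar p=p(\vr)$, and $(\vr,u)$ solves \eqref{AP}.

\begin{thebibliography}{99}

\bibitem{Ad} D.~R.~Adams, A trace inequality for generalized potentials, Studia Math. 48 (1973).

\bibitem{Bo} B.~Bojarski, Remarks on Sobolev imbedding inequalities, in: Complex Analysis, Joensuu 1987, Lecture Notes in Math. 1351, Springer, 1988.

\bibitem{BN} J.~B\v rezina, A.~Novotn\'y, On weak solutions of steady Navier--Stokes equations for monatomic gas, Comment. Math. Univ. Carolin. 49 (2008), 611--632.

\bibitem{CFJP} I.~S.~Ciuperca, E.~Feireisl, M.~Jai, A.~Petrov, A rigorous derivation of the stationary compressible Reynolds equation via the Navier--Stokes equations, Math. Models Methods Appl. Sci. 28 (2018).

\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.

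\bibitem{Fe} E.~Feireisl, On compactness of solutions to the compressible isentropic Navier--Stokes equations when the density is not square integrable, Comment. Math. Univ. Carolin. 42 (2001).

\bibitem{FN} E.~Feireisl, A.~Novotn\'y, Stationary solutions to the compressible Navier--Stokes system with general boundary conditions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1457--1475.

\bibitem{FSW} J.~Frehse, M.~Steinhauer, W.~Weigant, The Dirichlet problem for steady viscous compressible flow in three dimensions, J. Math. Pures Appl. 97 (2012).

\bibitem{Ga} G.~P.~Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.

\bibitem{Gi} M.~Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, Princeton University Press, 1983.

\bibitem{Ha} P.~Haj\l asz, Sobolev spaces on an arbitrary metric space, Potential Anal. 5 (1996).

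\bibitem{He} J.~G.~Heywood, On uniqueness questions in the theory of viscous flow, Acta Math. 136 (1976).

\bibitem{JZ} S.~Jiang, C.~Zhou, Existence of weak solutions to the three-dimensional steady compressible Navier--Stokes equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011).

\bibitem{KPR} M.~V.~Korobkov, K.~Pileckas, R.~Russo, Solution of Leray's problem for stationary Navier--Stokes equations in plane and axially symmetric spatial domains, Ann. of Math. 181 (2015).

\bibitem{LS} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, Determination of the solutions of boundary value problems for stationary Stokes and Navier--Stokes equations having an unbounded Dirichlet integral, J. Soviet Math. 21 (1983).

\bibitem{Li} P.-L.~Lions, Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models, Clarendon Press, Oxford, 1998.

\bibitem{NN} S.~Novo, A.~Novotn\'y, On the existence of weak solutions to the steady compressible Navier--Stokes equations in domains with conical outlets, J. Math. Fluid Mech. 8 (2006).

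\bibitem{NNP} S.~Novo, A.~Novotn\'y, M.~Pokorn\'y, Steady compressible Navier--Stokes equations in domains with non-compact boundaries, Math. Methods Appl. Sci. 28 (2005).

\bibitem{NS} A.~Novotn\'y, I.~Stra\v skraba, Introduction to the Mathematical Theory of Compressible Flow, Oxford University Press, 2004.

\bibitem{PW} P.~I.~Plotnikov, W.~Weigant, Steady 3D viscous compressible flows with adiabatic exponent $\gamma\in(1,\infty)$, J. Math. Pures Appl. 104 (2015); arXiv:1312.5829.

\end{thebibliography}

\end{document}
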